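# A short proof of the sharp Strichartz norm expansion for the cubic wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Negro proved that the maximal $L^4$ norm of small solutions of the cubic wave equation in $\mathbb R^{1+3}$ is attained, and found a two-term expansion for it. We give a short proof that uses no profile decomposition and does not assume the sharp linear inequality, its maximizers, or its stability. One Plancherel identity for tensor powers shows that near-maximizers are close to Gaussians on $\mathbb C^2$. Near a Gaussian, the nonlinear problem is uniformly concave apart from the symmetries and one angle. We also correct a factor of 4 in the second coefficient, and prove that the maximizer is unique up to sign and symmetries.

## 1. Introduction

Let $\mathcal H=\dot H^{1/2}\times\dot H^{-1/2}(\mathbb R^3)$, write $\mathbf u=(u,\partial_tu)$, and let $\|\cdot\|_p$ be the norm of $L^p(\mathbb R^{1+3})$. The retarded solution operator is

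$$\Box^{-1}F(t)=\int_{-\infty}^t\frac{\sin((t-s)\sqrt{-\Delta})}{\sqrt{-\Delta}}F(s)\,ds .$$

We use the classical inhomogeneous Strichartz estimate ([S]; [KT, Corollary 1.3]): if $F\in L^{4/3}$ and $w=\Box^{-1}F$, then $\mathbf w\in C(\mathbb R;\mathcal H)$ and

$$\|w\|_4+\sup_t\|\mathbf w(t)\|_{\mathcal H}\le C\|F\|_{4/3}.\tag{1}$$

Fix $\sigma\ne0$. As in [N1], a *solution* of $\partial_t^2u-\Delta u=\sigma u^3$ is a real function $u\in L^4$ such that

$$u=v+\sigma\Box^{-1}(u^3)\tag{2}$$

for a real free wave $v$ with data in $\mathcal H$. Estimate (1), applied on $(-\infty,t)$, gives $\lim_{t\to-\infty}\|\mathbf u(t)\|_{\mathcal H}=\|\mathbf v(0)\|_{\mathcal H}$. Also, $v$ determines $u$: apply (1) to the difference of two solutions on finitely many successive time intervals on which both are small in $L^4$. Define

$$I(\delta)=\sup\Big\{\|u\|_4^4:\ u\text{ is a solution and }\lim_{t\to-\infty}\|\mathbf u(t)\|_{\mathcal H}\le\delta\Big\}.$$

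**Theorem.** *For all sufficiently small $\delta>0$ the supremum is attained, and*

$$I(\delta)=S_0\delta^4+\sigma S_1\delta^6+O(\delta^8),\qquad S_0=\frac3{16\pi},\qquad S_1=\begin{cases}\dfrac{29}{2^{8}\pi^3},&\sigma>0,\\[2ex]\dfrac{5}{2^{8}\pi^3},&\sigma<0.\end{cases}$$

**A correction.** This is the main theorem of [N1], except that $S_1$ is printed there with $2^{10}$ in place of $2^8$. Section 4 of [N1] correctly derives the second term as $4\sigma\int v^3\Box^{-1}(v^3)$, but drops the factor 4 in the definition of $S_1$. Our value for the integral itself (Lemma 4) agrees with [N1].

### Previous work

Foschi [F] found the linear constant $S_0$ and classified the linear maximizers by solving a functional equation. Duyckaerts, Merle and Roudenko [DMR] proved the analogue of the Theorem for the mass-critical Schrödinger equation. Negro's proof [N1], the only one I know of for the wave equation, follows their plan. It needs:

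- Foschi's classification;
- Ramos's profile decomposition [R], which rests on bilinear restriction estimates;
- the stability inequality of [N2], proved from these two results using the Penrose transform and spherical harmonics;
- for attainment, a nonlinear profile decomposition, a perturbation lemma, and the continuity and strict superadditivity of $I$.

### What is new

The proof below uses none of these four items. Apart from (1), it needs only textbook facts. There are two simplifications.

1. **Tensor powers replace concentration compactness and the classification.** If $f$ nearly maximizes the linear inequality, then $f\otimes f$ is nearly $U(2)$-invariant, so $f^{\otimes k}$ is nearly $U(k)$-invariant. A Plancherel identity then forces $f$ to be close to a Gaussian.
2. **Concavity replaces the nonlinear compactness theory.** One Hessian bound gives both the $O(\delta^8)$ error and the convergence of maximizing sequences.

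Section 7 adds a short proof of uniqueness. In [N1], uniqueness is proved under an extra hypothesis that is conjectured there to be unnecessary.

Several ingredients have precedents. Hundertmark and Zharnitsky [HZ] wrote Schrödinger Strichartz norms as projections of tensor powers, and Gonçalves [Go] studied them by Hermite expansions. Identity (5) below is a form of the resolution of the identity by $SU(2,2)$ coherent states. Its use here is inspired by de Finetti arguments; see Leverrier [L]. Combining a qualitative global step with a local Hessian bound goes back to Bianchi and Egnell [BE]. The change of variables in Section 5 is that of [N1].

Closely related results in quantum property testing also show that approximate rotation invariance of $f\otimes f$ forces approximate Gaussianity [G+, B+, Y+]. The global results of [B+, Y+] use a spectral gap, a gradient flow and the classification of exactly invariant states. We need none of these.

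## 2. Free waves as functions on $\mathbb C^2$

Identify $(t,x)\in\mathbb R^{1+3}$ with the Hermitian matrix

$$X=\begin{pmatrix}t+x_3&x_1-ix_2\\x_1+ix_2&t-x_3\end{pmatrix}.$$

Its eigenvalues are $t\pm|x|$. Thus $\det X=t^2-|x|^2$, and the set $\Omega$ of positive definite matrices is the open forward cone.

For $\zeta\in\mathbb C^2$ we have $\zeta^*X\zeta=t|\xi|+x\cdot\xi$, where

$$\xi=\big(2\operatorname{Re}\bar\zeta_1\zeta_2,\ 2\operatorname{Im}\bar\zeta_1\zeta_2,\ |\zeta_1|^2-|\zeta_2|^2\big),\qquad|\xi|=|\zeta|^2 .$$

This is the Hopf map, whose fibres are the circles $\{e^{i\theta}\zeta\}$. It sends Lebesgue measure $d\zeta$ to $\frac\pi4\,d\xi/|\xi|$. Indeed, both measures are rotation invariant and give the ball $|\xi|\le R$ the mass $\pi^2R^2/2$.

Let $H\subset L^2(\mathbb C^2)$ consist of the functions that are constant on these circles. Write $\langle f,g\rangle=\int f\bar g$ and $\|f\|=\langle f,f\rangle^{1/2}$. For $f(\zeta)=\varphi(\xi)$ in $H$ put

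$$Ef(X)=\frac1{\sqrt2\,\pi^2}\int_{\mathbb C^2}e^{i\zeta^*X\zeta}f(\zeta)\,d\zeta=\frac1{4\sqrt2\,\pi}\int_{\mathbb R^3}e^{i(t|\xi|+x\cdot\xi)}\varphi(\xi)\frac{d\xi}{|\xi|},\qquad Sf=\operatorname{Re}Ef .$$

By Plancherel, $\|Ef(0,\cdot)\|_{\dot H^{1/2}}=\|f\|$. The real free wave with data $(v_0,v_1)$ is $\operatorname{Re}\,e^{it\sqrt{-\Delta}}\big(v_0-i(-\Delta)^{-1/2}v_1\big)$. Hence $f\mapsto v=Sf$ is a real-linear bijection from $H$ onto the real free waves with data in $\mathcal H$, and $\|\mathbf v(0)\|_{\mathcal H}=\|f\|$.

**Symmetries.** The maps

$$Tf(\zeta)=|\det G|\,e^{i\zeta^*B\zeta}f(G\zeta),\qquad G\in GL_2(\mathbb C),\quad B=B^*,$$

form a group of unitary operators on $H$. We call them *symmetries*. A change of variables gives

$$S(Tf)=\lambda\,(Sf)\circ\Lambda,\qquad\lambda=|\det G|^{-1},\qquad\Lambda X=(G^{-1})^*(X+B)G^{-1}.$$

The linear part of $\Lambda$ preserves $\Omega$ and multiplies $\det X$ by $\lambda^2$. It is therefore $\lambda$ times a Lorentz transformation preserving the direction of time. The convolution kernel $\frac1{2\pi}\delta_0(t^2-|x|^2)1_{t>0}$ of $\Box^{-1}$ is invariant under such transformations and homogeneous of degree $-2$. So $u\mapsto\lambda u\circ\Lambda$ is an isometry of $L^4$ that commutes with $u\mapsto\Box^{-1}(u^3)$. It sends the solution of (2) with $v=Sf$ to the solution with $v=S(Tf)$.

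**Gaussians.** Let $\mathcal T=\{Z=Y+iX:\ Y\in\Omega,\ X=X^*\}$. This is an open subset of $\mathbb C^{2\times2}$ containing the identity matrix $\mathbf 1$. Put

$$\gamma_Z(\zeta)=\tfrac2\pi(\det Y)^{1/2}e^{-\zeta^*Z\zeta},\qquad\gamma=\gamma_{\mathbf 1},\qquad d\mu(Z)=(\det Y)^{-4}\,dX\,dY .$$

The $\gamma_Z$ are unit vectors of $H$. Since $T\gamma_Z=\gamma_{G^*ZG-iB}$, the symmetries permute them transitively.

## 3. A Plancherel identity for tensor powers

Regard $f^{\otimes k}$ as a function of a matrix $M\in\mathbb C^{2\times k}$, namely the product of the values of $f$ at the columns of $M$. The group $U(k)$ acts unitarily on $L^2(\mathbb C^{2\times k})$ by $R_UF(M)=F(MU)$. The Haar average $P_k=\int R_U\,dU$ is the orthogonal projection onto the invariant functions. Set

$$q_k(f)=\|P_kf^{\otimes k}\|^2\le\|f\|^{2k}.$$

Since $\gamma^{\otimes k}$ is invariant, $q_k(\gamma)=1$.

**Lemma 1.** *There are constants $S_0,d_4,d_5,\ldots\in(0,\infty)$ such that, for all $f\in H$,*

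$$\|Sf\|_4^4=S_0\,q_2(f),\tag{3}$$

*where*

$$S_0=\|S\gamma\|_4^4,\tag{4}$$

*and*

$$\int_{\mathcal T}|\langle f,\gamma_Z\rangle|^{2k}\,d\mu(Z)=d_k\,q_k(f)\qquad(k\ge4).\tag{5}$$

We compute $S_0=3/(16\pi)$ from (4) in Section 5.

*Proof.* Write $\doteq$ for equality up to a positive finite factor depending only on $k$. For $k\ge2$ we have the Wishart formula

$$\int_{\mathbb C^{2\times k}}\phi(MM^*)\,dM\doteq\int_\Omega\phi(A)(\det A)^{k-2}\,dA.\tag{6}$$

To see this, note that $M\mapsto GM$ has Jacobian $|\det G|^{2k}$, while $A\mapsto GAG^*$ has Jacobian $|\det G|^4$. Hence the image of $\det(MM^*)^{-k}dM$ under $M\mapsto MM^*$, and the measure $(\det A)^{-2}dA$, are both $GL_2(\mathbb C)$-invariant Radon measures on $\Omega$. The action is transitive, so they are proportional.

Two matrices have the same $MM^*$ exactly when they lie in the same $U(k)$-orbit. Thus $P_kf^{\otimes k}(M)=h(MM^*)$ for some function $h$, and by (6),

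$$q_k(f)\doteq\int_\Omega|h(A)|^2(\det A)^{k-2}\,dA.\tag{7}$$

For $Y\in\Omega$, let $L(X,Y)=\int e^{\zeta^*(iX-Y)\zeta}f(\zeta)\,d\zeta$. If $f$ has compact support we also allow $Y=0$. Averaging over $U(k)$ and using (6) gives

$$L^k=\int e^{\operatorname{tr}((iX-Y)MM^*)}f^{\otimes k}(M)\,dM\doteq\int_\Omega e^{i\operatorname{tr}(XA)}e^{-\operatorname{tr}(YA)}h(A)(\det A)^{k-2}\,dA .$$

By Plancherel in $X$,

$$\int|L(X,Y)|^{2k}\,dX\doteq\int_\Omega e^{-2\operatorname{tr}(YA)}|h(A)|^2(\det A)^{2k-4}\,dA.\tag{8}$$

Let $k\ge4$. Formula (6), with $k-2$ in place of $k$, gives

$$\int_\Omega e^{-2\operatorname{tr}(YA)}(\det Y)^{k-4}\,dY\doteq\Big(\int_{\mathbb C^2}e^{-2\zeta^*A\zeta}\,d\zeta\Big)^{k-2}\doteq(\det A)^{2-k}.$$

Multiply (8) by $(\det Y)^{k-4}$ and integrate over $Y\in\Omega$. Since $\langle f,\gamma_Z\rangle=\frac2\pi(\det Y)^{1/2}L(X,Y)$, comparison with (7) proves (5).

Now let $k=2$ and $Y=0$, with $f$ compactly supported. Then (7) and (8) say that $\psi=Ef$ satisfies $\|\psi\|_4^4\doteq q_2(f)$. Following [F], write

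$$4(Sf)^2=\psi^2+2|\psi|^2+\bar\psi^2.$$

The three terms have space-time Fourier supports in $\{\tau\ge|\xi|\}$, $\{|\tau|\le|\xi|\}$ and $\{\tau\le-|\xi|\}$, so they are orthogonal in $L^2$. Hence $\|Sf\|_4^4=\frac38\|\psi\|_4^4\doteq q_2(f)$. By density (3) holds on $H$, and taking $f=\gamma$ gives (4). ∎

## 4. Near-maximizers of the linear inequality

Let $N$ be the orthogonal complement in $H$ of the five functions $\gamma$ and $\bar\zeta_i\zeta_j\gamma$, where $i,j\in\{1,2\}$. For $\theta\in\mathbb R/2\pi\mathbb Z$ and $g\perp\gamma$ with $\|g\|<1$, define the unit vector

$$f_{\theta,g}=e^{i\theta}(\alpha\gamma+g),\qquad\alpha=\sqrt{1-\|g\|^2}.$$

**Lemma 2.** *For every $\rho\in(0,1)$ there is $\eta>0$ with the following property. If $\|f\|=1$ and $q_2(f)\ge1-\eta$, then a symmetry maps $f$ to some $f_{\theta,g}$ with $g\in N$ and $\|g\|\le\rho$.*

*Proof.* **Step 1: $f$ is close to a Gaussian.** We have $\|(1-P_2)f^{\otimes2}\|\le\sqrt\eta$, so

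$$\|R_Uf^{\otimes2}-f^{\otimes2}\|\le2\sqrt\eta\qquad\text{for all }U\in U(2).$$

Every $U\in U(k)$ is a product of at most $k^2$ unitaries that each act on only two coordinates: eliminate the entries below the diagonal one at a time, then remove the diagonal phases. Each factor moves $f^{\otimes k}$ by at most $2\sqrt\eta$. By the triangle inequality, $\|R_Uf^{\otimes k}-f^{\otimes k}\|\le2k^2\sqrt\eta$. Averaging over $U$ gives

$$1-q_k(f)=\|(1-P_k)f^{\otimes k}\|^2\le4k^4\eta .$$

Take $k>4$ and $\eta=1/(8k^4)$, so that $q_k(f)\ge\frac12$. Put $m=\sup_Z|\langle f,\gamma_Z\rangle|$. Two applications of (5) give

$$\frac{d_k}2\le\int|\langle f,\gamma_Z\rangle|^{2k}\,d\mu\le m^{2k-8}\int|\langle f,\gamma_Z\rangle|^{8}\,d\mu\le m^{2k-8}\,d_4.\tag{9}$$

For $0<s<1$, the open set $O_s=\{Z:|\langle\gamma,\gamma_Z\rangle|>s\}$ contains $\mathbf 1$, so $\mu(O_s)>0$. Identity (5) with $f=\gamma$ gives $d_k\ge s^{2k}\mu(O_s)$. Therefore

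$$\liminf_{k\to\infty}\Big(\frac{d_k}{2d_4}\Big)^{1/(2k-8)}\ge1 .$$

By (9), choosing $k$ large makes $m$ as close to $1$ as we wish, uniformly in $f$. So for any prescribed $\kappa>0$ we may assume, after a symmetry, that $\|f-e^{i\beta}\gamma\|\le\kappa$ for some real $\beta$.

**Step 2: centring.** Fix a closed ball $D\subset\mathcal T$ centred at $\mathbf 1$. For $Z\ne\mathbf 1$, the function $\gamma_Z$ is not a multiple of $\gamma$. Hence $|\langle\gamma,\gamma_Z\rangle|\le1-c$ on $\partial D$, for some $c>0$.

Take $\kappa<\frac12\min(c,\rho^2)$. Then $|\langle f,\gamma_Z\rangle|$ is at least $1-\kappa$ at $Z=\mathbf 1$ and is smaller than that on $\partial D$. So it has a local maximum inside $D$, with value at least $1-\kappa$. Move this local maximum to $\mathbf 1$ by another symmetry. Now $f=f_{\theta,g}$ with $g\perp\gamma$ and $\alpha\ge1-\kappa$, so $\|g\|^2\le2\kappa\le\rho^2$.

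For $V\in\mathbb C^{2\times2}$, let

$$\dot\gamma=\frac d{ds}\Big|_{s=0}\gamma_{\mathbf 1+sV}=(\text{const}-\zeta^*V\zeta)\,\gamma.$$

The $\gamma_Z$ are unit vectors, so $\operatorname{Re}\langle\gamma,\dot\gamma\rangle=0$. At the local maximum,

$$0=\frac d{ds}\Big|_{s=0}|\langle f,\gamma_{\mathbf 1+sV}\rangle|=\operatorname{Re}\langle\alpha\gamma+g,\dot\gamma\rangle=-\operatorname{Re}\langle g,(\zeta^*V\zeta)\gamma\rangle .$$

Since $V$ is an arbitrary complex matrix, $g\in N$. ∎

**Lemma 3.** *For $g\in N$ with $\|g\|\le\frac12$, we have $q_2(f_{\theta,g})\le1-\frac23\|g\|^2+O(\|g\|^3)$.*

*Proof.* Expand $(\alpha\gamma+g)^{\otimes2}$. The term $\alpha^2\gamma\otimes\gamma$ is invariant and orthogonal to the other terms. Swapping the two factors is an element of $U(2)$, so $P_2(\gamma\otimes g)=P_2(g\otimes\gamma)$. Hence

$$\begin{aligned}q_2(f_{\theta,g})&=\alpha^4+\|2\alpha P_2(g\otimes\gamma)+P_2(g\otimes g)\|^2\\&=1-2\|g\|^2+4\|P_2(g\otimes\gamma)\|^2+O(\|g\|^3).\end{aligned}$$

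It remains to show that $\|P_2(g\otimes\gamma)\|^2\le\frac13\|g\|^2$.

Write $g=h\gamma$. Let $h=\sum_nh_n$ be the Hermite expansion by degree in $L^2(\mathbb R^4,\gamma^2d\zeta)$. By circle invariance, $h$ is orthogonal to every monomial whose degrees in $\zeta$ and $\bar\zeta$ differ. Since $g\in N$, it is also orthogonal to $1$ and to each $\bar\zeta_i\zeta_j$. Thus $h_n=0$ for $n\le3$.

Let $\zeta,\zeta'$ be independent with law $\gamma^2d\zeta$. For $U\in U(2)$ put $s=|U_{11}|$. Then

$$\begin{aligned}\langle R_U(g\otimes\gamma),g\otimes\gamma\rangle&=\mathbb E\big[h(U_{11}\zeta+U_{21}\zeta')\,\overline{h(\zeta)}\big]\\&=\mathbb E\big[h(s\zeta+\sqrt{1-s^2}\,\zeta')\,\overline{h(\zeta)}\big]\\&=\sum_{n\ge4}s^n\,\mathbb E|h_n|^2\ \le\ s^4\|g\|^2 .\end{aligned}$$

The second equality uses the circle invariance of $h$ and of the law of $\zeta'$. The third is Mehler's formula, $\mathbb E_{\zeta'}h_n(s\zeta+\sqrt{1-s^2}\,\zeta')=s^nh_n(\zeta)$.

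Under Haar measure, $s^2$ is uniform on $[0,1]$, so $s^4$ has mean $\frac13$. Averaging over $U$ finishes the proof. ∎

## 5. Two integrals

Put $K(f)=\int(Sf)^3\,\Box^{-1}\big((Sf)^3\big)\,dt\,dx$.

**Lemma 4.** *We have $S_0=\dfrac3{16\pi}$ and $K(e^{i\theta}\gamma)=\dfrac{5+24\cos^2\theta}{2^{10}\pi^3}$.*

*Proof.* Let $v=S(e^{i\theta}\gamma)$ and $r=|x|$. Diagonalizing $X$ in the Gaussian integral gives

$$v=\frac{\sqrt2}\pi\operatorname{Re}\frac{e^{i\theta}}{(1-i(t-r))(1-i(t+r))}.$$

Extend radial functions evenly to $r\in\mathbb R$, so that $dt\,dx$ becomes $2\pi r^2\,dt\,dr$ on $\mathbb R^2$. D'Alembert's formula reads

$$r\,\Box^{-1}(v^3)(t,r)=\frac12\iint_{|r-r'|<t-t'}r'\,v(t',r')^3\,dt'\,dr'.\tag{10}$$

Substitute $t-r=-\cot\frac a2$ and $t+r=-\cot\frac b2$, with $a,b\in(0,2\pi)$. The region in (10) becomes $\{a'<a,\ b'<b\}$. With $p=\sin\frac a2\sin\frac b2$ and $\omega=\frac{a+b}2+\theta$, we have

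$$v=-\frac{\sqrt2}\pi\,p\cos\omega,\qquad r=\frac{\sin\frac{b-a}2}{2p},\qquad dt\,dr=\frac{da\,db}{8p^2}.$$

Let $\operatorname{Av}$ denote the average over $(0,2\pi)^2$. First,

$$S_0=2\pi\iint r^2v^4\,dt\,dr=\frac1\pi\operatorname{Av}\Big(\sin^2\tfrac{b-a}2\,\cos^4\omega\Big)=\frac1\pi\cdot\frac12\cdot\frac38 .$$

Next, $rv^3\,dt\,dr=-\frac{\sqrt2}{64\pi^3}F\,da\,db$, where

$$F=8\sin\tfrac{b-a}2\cos^3\omega=\phi(a,b)-\phi(b,a),\qquad\phi(a,b)=3\sin(b+\theta)+\sin(a+2b+3\theta).$$

The primitive $W(a,b)=\iint_{(0,a)\times(0,b)}\phi$ is

$$W=3a\big[\cos\theta-\cos(b+\theta)\big]+\tfrac12\big[\sin(a+3\theta)+\sin(2b+3\theta)-\sin(a+2b+3\theta)-\sin3\theta\big].$$

By (10) and the antisymmetry of $F$,

$$K(e^{i\theta}\gamma)=\pi\Big(\frac{\sqrt2}{64\pi^3}\Big)^2\iint F(a,b)\big[W(a,b)-W(b,a)\big]\,da\,db=\frac{\operatorname{Av}(FW)}{2^8\pi^3}.$$

Use orthogonality and the formula $\frac1{2\pi}\int_0^{2\pi}a\sin(ja+c)\,da=-\frac{\cos c}j$ for integers $j\ge1$. The four terms of $F$ contribute as follows.

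| Term of $F$ | Average of its product with $W$ |
|---|---|
| $3\sin(b+\theta)$ | $0$ |
| $\sin(a+2b+3\theta)$ | $-\frac14$ |
| $-3\sin(a+\theta)$ | $9\cos^2\theta-\frac34\cos2\theta$ |
| $-\sin(2a+b+3\theta)$ | $-\frac34\cos2\theta$ |

The sum is $\operatorname{Av}(FW)=6\cos^2\theta+\frac54$. ∎

## 6. Proof of the Theorem

From now on, $H$ and $N$ are regarded as real Hilbert spaces. Put $\varepsilon=\sigma\delta^2$, $u=\delta w$ and $v=\delta Sf$. Equation (2) becomes

$$w=Sf+\varepsilon\Box^{-1}(w^3).\tag{11}$$

Let $\|f\|<2$ and let $|\varepsilon|$ be small. By (1) and (3), the right side of (11) is a contraction in $w$ on a fixed ball of $L^4$, with Lipschitz constant at most $\frac12$. It is also a continuous polynomial in $(\varepsilon,f,w)$. By the implicit function theorem, the solution $w$ is a smooth function of $(\varepsilon,f)$. Its derivatives of each order are uniformly bounded. This follows by differentiating (11) repeatedly, since $1-3\varepsilon\Box^{-1}(w^2\,\cdot\,)$ has an inverse of norm at most $2$ on $L^4$.

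Hence $J_\varepsilon(f)=\|w\|_4^4$ is smooth in $(\varepsilon,f)$, with bounded derivatives of each order. By Section 2 it is invariant under the symmetries, and

$$I(\delta)=\delta^4\sup_{\|f\|\le1}J_\varepsilon(f).$$

Since $w=Sf+\varepsilon\Box^{-1}((Sf)^3)+O(\varepsilon^2)$ in $L^4$,

$$J_\varepsilon(f)=S_0\,q_2(f)+4\varepsilon K(f)+O(\varepsilon^2).\tag{12}$$

By Taylor's formula in $\varepsilon$, this expansion can be differentiated in $f$.

For $g\in N$ with $\|g\|\le\frac12$, let $\Psi_\varepsilon(\theta,g)=J_\varepsilon(f_{\theta,g})$. This function also has bounded derivatives in $(\varepsilon,\theta,g)$. The function $\Psi_0$ does not depend on $\theta$, and $\Psi_0(\theta,0)=S_0$. By Lemma 3,

$$D_g\Psi_0(\theta,0)=0,\qquad D_g^2\Psi_0(\theta,0)[h,h]\le-\tfrac43S_0\|h\|^2\quad(h\in N).$$

Because the third derivatives are bounded, we can fix $\rho\in(0,\frac12)$ such that, for all small $|\varepsilon|$, all $\theta$ and all $\|g\|\le\rho$,

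$$\|D_g\Psi_\varepsilon(\theta,0)\|\le C|\varepsilon|,\qquad D_g^2\Psi_\varepsilon(\theta,g)[h,h]\le-S_0\|h\|^2\quad(h\in N).\tag{13}$$

**Reduction to $\Psi_\varepsilon$.** In maximizing $J_\varepsilon$ over the unit ball, it suffices to consider points $s_0f$, with $\|f\|=1$ and $0\le s_0\le1$, such that $J_\varepsilon(s_0f)\ge J_\varepsilon(\gamma)$. By (12), such points satisfy $s_0^4\,q_2(f)\ge1-O(|\varepsilon|)$. So both $s_0$ and $q_2(f)$ are $1-O(|\varepsilon|)$. For $s_0\le s\le1$ it follows that

$$\frac d{ds}J_\varepsilon(sf)=4S_0s^3q_2(f)+O(|\varepsilon|)>0 .$$

Thus $J_\varepsilon(s_0f)\le J_\varepsilon(f)$, with equality only if $s_0=1$. Moreover, Lemma 2 applies to $f$ when $|\varepsilon|$ is small. Therefore

$$\delta^{-4}I(\delta)=m_\varepsilon:=\sup\big\{\Psi_\varepsilon(\theta,g):\ \theta\in\mathbb R/2\pi\mathbb Z,\ g\in N,\ \|g\|\le\rho\big\}.$$

**The expansion.** By (13),

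$$\Psi_\varepsilon(\theta,g)-\Psi_\varepsilon(\theta,0)\le C|\varepsilon|\,\|g\|-\frac{S_0}2\|g\|^2\le\frac{C^2\varepsilon^2}{2S_0}.\tag{14}$$

Hence $m_\varepsilon=\max_\theta\Psi_\varepsilon(\theta,0)+O(\varepsilon^2)$. By (12) and Lemma 4,

$$\Psi_\varepsilon(\theta,0)=S_0+\varepsilon\,\frac{5+24\cos^2\theta}{2^8\pi^3}+O(\varepsilon^2).\tag{15}$$

The middle term is largest at $\cos^2\theta=1$ if $\varepsilon>0$, and at $\cos^2\theta=0$ if $\varepsilon<0$. So $m_\varepsilon=S_0+\varepsilon S_1+O(\varepsilon^2)$. Multiplying by $\delta^4$ gives the expansion.

**Attainment.** Fix $\varepsilon$ and suppose that $\Psi_\varepsilon(\theta_n,g_n)\to m_\varepsilon$. After passing to a subsequence, $\theta_n\to\theta$. Since $\partial_\theta\Psi_\varepsilon$ is bounded, also $\Psi_\varepsilon(\theta,g_n)\to m_\varepsilon$. The concavity in (13), applied at the midpoint of $g_n$ and $g_l$, gives

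$$\frac{S_0}8\|g_n-g_l\|^2\le m_\varepsilon-\frac{\Psi_\varepsilon(\theta,g_n)+\Psi_\varepsilon(\theta,g_l)}2\longrightarrow0\qquad(n,l\to\infty).$$

So $g_n$ converges to some $g\in N$ with $\|g\|\le\rho$, and $\Psi_\varepsilon(\theta,g)=m_\varepsilon$. The solution of (2) with $v=\delta Sf_{\theta,g}$ attains $I(\delta)$. ∎

## 7. A by-product: uniqueness

**Corollary.** *For small $\delta>0$, any two solutions $u,\tilde u$ that attain $I(\delta)$ satisfy $\tilde u=\pm\lambda\,u\circ\Lambda$, with $\lambda$ and $\Lambda$ as in Section 2.*

*Proof.* By the reduction in Section 6, a symmetry maps any maximizer of $J_\varepsilon$ on the unit ball to some $f_{\theta,g}$ with $\Psi_\varepsilon(\theta,g)=m_\varepsilon$. The left side of (14) is then nonnegative, so $\|g\|\le2C|\varepsilon|/S_0$.

Let $\theta_0=0$ if $\sigma>0$, and $\theta_0=\pi/2$ if $\sigma<0$. By (14) and (15), $\cos^2\theta=\cos^2\theta_0+O(|\varepsilon|)$. Changing the sign of the solution shifts $\theta$ by $\pi$. So we may assume that $(\theta,g)$ lies in the convex set

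$$Q=\big\{|\theta-\theta_0|\le\pi/6,\ \ \|g\|\le2C|\varepsilon|/S_0\big\}.$$

Recall that $\Psi_0$ does not depend on $\theta$. On $Q$, (12) and Lemma 4 therefore give, for some $c>0$,

$$\partial_\theta^2\Psi_\varepsilon=-\frac{48\,\varepsilon\cos2\theta}{2^8\pi^3}+O(\varepsilon^2)\le-c|\varepsilon|,\qquad\|\partial_\theta D_g\Psi_\varepsilon\|=O(|\varepsilon|).$$

Together with (13), this bounds the full Hessian of $\Psi_\varepsilon$ in a direction $(s,h)\ne0$ by

$$-c|\varepsilon|s^2+O(|\varepsilon|)\,|s|\,\|h\|-S_0\|h\|^2,$$

which is negative for small $\varepsilon\neq0$. So $\Psi_\varepsilon$ is strictly concave on $Q$ and has only one maximizer there. ∎
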